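\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Tight Bound on the Number of Simple Drawings of Dense Graphs via an Average Zone Theorem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bound on the Number of Simple Drawings of Dense Graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graphs and surfaces}
\keywords{simple drawings, weak isomorphism, enumeration, Zone Theorem}

\newcommand{\Tw}{T_{\mathrm{w}}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\maketitle

\begin{abstract}
In a simple drawing of a graph, any two edges have at most one point in common. A basic question is how many such drawings a graph can have, if two drawings are identified when the same pairs of edges cross. For an arbitrary graph with $n$ vertices and $\Omega(n^2)$ edges, Kyn\v{c}l proved in 2013 that the answer lies between $2^{\Omega(n^2)}$ and $2^{O(n^2\log n)}$. Here we close this gap, by showing that every graph on $n$ vertices has $2^{O(n^2)}$ simple drawings. More generally, we prove a bound of $2^{O(n(n+g))}$ on any closed surface of Euler genus $g$, and we show that the exponent stays quadratic if and only if $g=O(n)$. The proof adapts Dallant's use of the Zone Theorem for counting pseudoline arrangements.
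\end{abstract}

\section{Introduction}

A drawing of a graph represents the vertices by distinct points and the edges by simple curves, which join their endpoints and pass through no other vertex. The drawing is \emph{simple} if any two edges share at most one point, which is either a common endpoint or a proper crossing. Simple drawings relax straight-line drawings in much the same way as pseudoline arrangements relax line arrangements. As usual, we assume that edges are piecewise linear and that no three of them cross at the same point.

Our graphs have vertex set $\{1,\ldots,n\}$ with $n\geq 2$, and have no loops or multiple edges. Two simple drawings of a graph $G$ are \emph{weakly isomorphic} if the same pairs of edges cross in both. We write $\Tw(G)$ for the number of weak isomorphism classes of simple drawings of $G$ in the plane (or, equivalently, on the sphere), and $\Tw(G,\Sigma)$ for the corresponding number on a closed connected surface $\Sigma$. The surface need not be orientable. Its \emph{Euler genus} is $2-\chi(\Sigma)$.

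\subparagraph*{Number of simple drawings.}
Pach and T\'oth~\cite{pachtoth} and Kyn\v{c}l (see~\cite[Thm.~1]{kyncl}) showed that $2^{\Omega(n^2)}\leq \Tw(K_n)\leq 2^{O(n^2\log n)}$. The upper bound holds because the crossings of a complete graph are determined by its rotation system, that is, by the cyclic orders of the edges around the vertices. Kyn\v{c}l~\cite{kyncl} later combined this fact with a bound on families of permutations of bounded VC-dimension~\cite{cibulka} to get $\Tw(K_n)\leq 2^{n^2\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function.

These arguments are specific to complete graphs. Already for complete bipartite graphs, the rotation system does not determine the crossings~\cite{cardinal,kyncl}. For an arbitrary graph with $m\geq 2n$ edges, Kyn\v{c}l~\cite[Thm.~2]{kyncl} proved by a topological method that
\begin{equation}\label{eq:known}
2^{\Omega(m)}\leq \Tw(G)\leq 2^{O(n^2\log(m/n))},
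\end{equation}
along with a second upper bound of $2^{O(m\sqrt n\log n)}$ for $m<n^{3/2}$. For dense graphs such as $K_{n,n}$, this leaves open whether $\log \Tw(G)$ has order $n^2$, order $n^2\log n$, or something in between. We are not aware of any published improvement of~\eqref{eq:known} for general dense graphs.

\subparagraph*{Cutpaths and zones.}
Pseudoline arrangements can be counted by inserting the pseudolines one by one. The route of the new pseudoline, called a cutpath, is described by the exit it takes from each cell it visits~\cite{knuth}. Felsner and Valtr~\cite{felsnervaltr} exploit two facts: a cell with a unique exit costs nothing, and a cutpath can be read from either end. Dallant~\cite{dallant} improves their bound by using the Zone Theorem to control the numbers of exits in the two readings together. He also points out that a bound on the \emph{average} zone would be enough, because the order of insertion is ours to choose.

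We carry this approach over to drawings. Tracing each edge through the cells of the whole drawing would be too expensive, as there can be $2^{\Theta(n^4)}$ different cell structures~\cite{kyncl}. We instead trace an edge only among the edges that share one of its endpoints, and either endpoint will do. A single such description can be long, but we prove an average zone theorem which bounds all of them together.

As a result, $\Tw(G)\leq 2^{O(n^2)}$ for every graph $G$, so the lower bound in~\eqref{eq:known} is tight for all dense graphs. The argument, given in the next section, works on any surface and yields $\Tw(G,\Sigma)\leq 2^{O(n(n+g))}$ in Euler genus $g$. In Section~\ref{sec:construction} we describe graphs with $2^{\Omega(n^{4/3}g^{2/3})}$ drawings for $6n\leq g\leq n^4$. Thus $g=O(n)$ is exactly the range in which the quadratic exponent persists.

\section{Improved upper bound on the number of simple drawings}\label{sec:upper}

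We first recall how the upper bound in~\eqref{eq:known} is obtained. Kyn\v{c}l cuts the plane open along a tree made of $O(n)$ pieces of edges, and records how the other edges pass through the cut. The edges incident to a vertex $u$, which form the \emph{star} of $u$, do not cross one another. This allows a whole star to be described by $O(n)$ integers of $O(\log n)$ bits each.

We also cut the surface open and work with stars, and Lemmas~\ref{lem:frame} and~\ref{lem:itineraries} below are a version of his setup for arbitrary surfaces. The saving comes afterwards, from using that every edge belongs to two stars.

\paragraph*{Cutting the surface.}
A \emph{frame} is a finite collection of polygons (closed disks whose boundaries are divided by \emph{corners} into \emph{sides}), with the following data. Some of the sides are glued in pairs, each pair in a specified one of the two possible directions. Each remaining side is labelled by a vertex, and is called a \emph{terminal side} of that vertex. A \emph{segment} is a terminal side or a glued pair of sides. The \emph{size} of a frame is its total number of sides. We regard frames as combinatorial objects with numbered sides. For $N\geq n$, there are $2^{O(N\log N)}$ frames of size at most $N$.

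Given a simple drawing on $\Sigma$, remove a small open disk around each vertex. The edges of any one star become pairwise disjoint. A frame \emph{fits} the drawing if what remains of $\Sigma$ can be identified with the glued polygons in such a way that
\begin{itemize}
\item the terminal sides of each vertex form the circle around that vertex,
\item no edge passes through a corner, no crossing lies on a segment, and edges meet segments transversally,
\item every edge meets every segment at most once.
\end{itemize}

\begin{lemma}\label{lem:frame}
Every simple drawing of a graph with $n$ vertices on a surface $\Sigma$ of Euler genus $g$ has a fitting frame of size $O(n+g)$.
\end{lemma}
\begin{proof}
View the drawing as an embedded graph, whose nodes are the vertices and the crossings. Add \emph{auxiliary arcs} between nodes (loops are allowed), running through the faces, until every face is an open disk. Call the resulting graph $\Gamma$. For each node $x$, fix a path $P_x$ from $x$ to a vertex along a single edge of the drawing, taking $P_x$ to be trivial if $x$ is a vertex. For an arc $\beta$ of $\Gamma$ from $x$ to $y$, let $W_\beta$ be the walk which follows $P_x$ backwards, then $\beta$, then $P_y$.

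We grow a subgraph $K$ of $\Gamma$ in which every component contains a vertex. Initially $K$ consists of the $n$ vertices. We measure progress by the dimension of the relative homology group $H_1(\Sigma,K)$ with coefficients modulo $2$, which is initially $n-1+g$.

Every class in $H_1(\Sigma,K)$ is represented by a set $Z$ of arcs of $\Gamma$ whose nodes of odd degree lie in $K$. After adding paths of $K$, we may assume that these nodes are vertices. Then $Z=\sum_{\beta\in Z}W_\beta$ modulo $2$, because each nontrivial $P_x$ appears an even number of times in the sum. Hence, if $H_1(\Sigma,K)\neq 0$, some $W_\beta$ represents a nonzero class. Split this walk wherever it visits a node of $K$. One of the parts, say $W$, is still nonzero, and it meets $K$ only at its two ends.

Replace $K$ by $K\cup W$. The map $H_1(\Sigma,K)\to H_1(\Sigma,K\cup W)$ is onto, since all classes have representatives whose nodes of odd degree are vertices. It also sends $W$ to zero. So the dimension drops, and after at most $n-1+g$ steps we have $H_1(\Sigma,K)=0$.

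We next mark some nodes of $K$. All vertices are marked. At each step we mark the ends of $W$, the ends of $\beta$ which lie on $W$ and, if $P_x$ and $P_y$ follow different edges, the common point of these edges if there is one on $W$. These at most five points divide the image of $W$ into $O(1)$ pieces, and subdivide at most two earlier pieces. In the end, the marked nodes divide $K$ into $O(n+g)$ pieces with disjoint interiors. Each piece is part of a single edge or is an auxiliary arc.

Thicken $K$ by placing a small disk at each marked node and a thin band along each piece. By excision, $H_1(\Sigma,K)$ is the direct sum of the groups $H_1(F,\partial F)$, where $F$ ranges over the closures of the components of the complement of the thickening. Such a group has dimension $1-\chi(F)$, so every $F$ is a disk.

The polygons of the frame are these disks $F$, the bands, and the disks around marked crossings. The disks around the vertices are discarded. As corners we take the corners of the bands, together with four points on the circle around each marked crossing which separate the four points where the drawing meets that circle. A long side of a band meets each edge at most once, because the drawing is simple and the interiors of the auxiliary arcs avoid it. The circle around a vertex also meets each edge at most once. The frame therefore fits, and it has $O(n+g)$ sides.
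\end{proof}

A fitting frame cuts each edge into \emph{chords}, each joining two different sides of one polygon. The \emph{itinerary} of the edge lists, in order, the pairs of sides joined by its chords. It does not record where on these sides the chords end.

\begin{lemma}\label{lem:itineraries}
Suppose a fitting frame is known.
\begin{enumerate}
\item The itineraries of two edges determine whether they cross.
\item The itineraries of two edges of the same star determine their order along every segment which they both meet.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim we may assume that the edges have no common endpoint, so that no terminal side meets both. Two chords of a polygon cross an odd number of times exactly when their ends alternate along its boundary. Consider the number of alternating pairs formed by a chord of each edge. It is determined by the itineraries and by the order of the two edges along each segment which they both meet. Reversing one such order switches one pair between alternating and non-alternating on each of the two glued sides. Hence the parity of this number depends only on the itineraries. As the edges cross at most once, this parity tells us whether they cross.

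For the second claim, let the edges be $uv$ and $uw$. Starting from a common segment, follow $uv$ towards $v$, and follow $uw$ through the same side. This gives two disjoint chords which start on the same side of a polygon. If they end on different sides, then only one order of their starting points is possible. If they end on the same side, then their order there determines their order at the start. In that case the side they reach is not terminal, since it would have to be a terminal side of $v$, which $uw$ does not meet. We can thus repeat the argument from that segment. The first case occurs at the latest when $uv$ ends.
\end{proof}

\paragraph*{An average zone theorem.}
Fix a drawing and a fitting frame of size at most $N$. In each polygon, choose a \emph{base corner} and a direction by some rule which depends only on the frame. This orders the boundary linearly, and every chord spans an interval of the boundary.

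Let $\cC$ be a set of edges from one star. Their chords cut the polygons into \emph{cells}, and the ends of these chords cut the sides into \emph{doors}. Each door belongs to one cell, the doors of a cell are linearly ordered, and the doors on non-terminal sides are glued in pairs.

Now take $e\in\cC$, and consider its route through the cells of $\cC\setminus\{e\}$. It uses each door at most once. When it enters a cell with exactly two doors, there is a unique exit. In a cell $Q$ with at least three doors, the chords of $e$ form a non-crossing partial matching of the doors. Call such a chord \emph{outermost} if its interval is not contained in that of another chord of $e$ in $Q$. The \emph{block} of an outermost chord consists of the two doors which it joins and all doors of $Q$ between them. Blocks are disjoint, and every chord of $e$ in $Q$ has both of its ends in the same block.

The \emph{zone complexity} $z(e,\cC)$ is the total number of doors in the blocks of $e$, taken over all cells of $\cC\setminus\{e\}$ with at least three doors. Note that a large cell contributes little if its blocks are small.

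\begin{lemma}\label{lem:zone}
For every set $\cC$ of edges from one star, $\sum_{e\in\cC}z(e,\cC)\leq 7N$.
\end{lemma}
\begin{proof}
It is enough to show that a polygon with $k$ sides contributes at most $7k$ to the sum. Form a tree $T$ whose nodes are a root, the chords of $\cC$ in the polygon, and the $k-1$ corners other than the base corner. The parent of a chord or corner is the chord with the smallest interval strictly containing it, or the root if there is no such chord. The interval of a chord always contains a corner, so no chord is a leaf. Thus $T$ has at most $k$ leaves, and at most $2k$ of its nodes have a sibling. We charge the blocks to these nodes.

The cells of $\cC$ correspond to the root and the chords. A node with $j$ children corresponds to a cell with $j+1$ doors, in which consecutive doors are separated by a child. The same holds for $\cC\setminus\{e\}$ and its tree $T_e$. This tree is obtained from $T$ by deleting the chords of $e$ and attaching each remaining node to its nearest remaining ancestor.

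Consider a block of $e$ with $s$ doors. Let $\gamma$ be its outermost chord, and let $q$ be the node of $T_e$ corresponding to its cell. Then $\gamma$ is a child of $q$ in $T$, and exactly $s-1$ of the children of $q$ in $T_e$ lie in the interval of $\gamma$. These are the leaves of the subtree $T_\gamma$ of $T$ obtained by descending from $\gamma$ and stopping at any node which is not a chord of $e$.
\begin{itemize}
\item Suppose $s\geq 3$. A rooted tree with $\ell\geq 2$ leaves has at least $\ell$ nodes with a sibling: going up from each leaf to the first such node (possibly the leaf itself) gives distinct nodes. Charge $3/2$ to each node having a sibling in $T_\gamma$. This pays for the block, since $\frac32(s-1)\geq s$.
\item Suppose $s=2$. The cell has at least three doors, so $q$ has a child in $T_e$ outside the interval of $\gamma$. It follows that $\gamma$ has a sibling in $T$. Charge $2$ to $\gamma$.
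\end{itemize}
If a node is charged in the first way, then its parent in $T$ is a chord of $e$ with ends in the block, which determines both $e$ and the block. If it is charged in the second way, then the node itself determines them. Over all $e\in\cC$, each node is therefore charged at most $3/2+2$, for a total of at most $7k$.
\end{proof}

\paragraph*{Inserting a vertex.}
Let $t_v$ be the number of terminal sides of a vertex $v$, so that $\sum_v t_v\leq N$. We call an encoding \emph{self-delimiting} if the decoder can tell when it has read the last bit.

\begin{lemma}\label{lem:edge}
Let $\cC$ be a set of edges from the star of $u$, and let $e=uv\in\cC$. Given the frame, the vertices $u$ and $v$, and the itineraries of $\cC\setminus\{e\}$, the itinerary of $e$ has a self-delimiting encoding with at most $t_v+3z(e,\cC)$ bits.
\end{lemma}
\begin{proof}
By the second part of Lemma~\ref{lem:itineraries}, the decoder knows the cells and doors of $\cC\setminus\{e\}$, and how the doors are glued. We trace $e$ from $v$ to $u$. First we specify in unary, with at most $t_v$ bits, the terminal side of $v$ on which $e$ starts. No other edge of $\cC$ meets this side, so it is a single door.

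Each time $e$ enters a cell, the decoder finds the exit as follows. If the cell has two doors, the exit is the other door. If the entrance lies in a block which has already been described, the exit is already known. Otherwise, we describe the block containing the entrance by writing one symbol for each of its doors, in order. The symbol is an opening parenthesis if the door is the first end of a chord of $e$, a closing parenthesis if it is the second end, and a blank if it is unused. The symbol of the entrance is underlined.

There are at most six different symbols, so three bits per symbol are enough. The word ends when its first parenthesis is closed. The underlined symbol locates the block among the doors of the cell, and matching the parentheses recovers all chords of $e$ with ends in the block.

If the exit lies on a terminal side, the decoder stops. Otherwise it continues through the door glued to the exit. Each block is described once, which gives the stated length.
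\end{proof}

Every edge now has two descriptions, one in the star of each endpoint. When we insert a vertex $v$, nothing is known about its own star, so we describe each edge $uv$ in the star of $u$. Lemma~\ref{lem:zone} guarantees that this is cheap for some choice of $v$.

\begin{lemma}\label{lem:vertex}
Every nonempty set $S$ of vertices of the drawn graph $G$ contains a vertex $v$ with the following property. Given $G$, the frame, $S$, $v$ and the itineraries of the edges of $G[S\setminus\{v\}]$, the itineraries of the edges of $G[S]$ can be encoded with $22N$ bits.
\end{lemma}
\begin{proof}
Let $\cC_u$ be the star of $u$ in $G[S]$. For $u,v\in S$, set $\ell(u,v)=t_v+3z(uv,\cC_u)$ if $uv$ is an edge, and $\ell(u,v)=0$ otherwise. By Lemma~\ref{lem:zone}, every $u\in S$ satisfies
\[\sum_{v\in S}\ell(u,v)\leq N+3\cdot 7N=22N.\]
Summing over $u$ and averaging over $v$, we find a vertex $v\in S$ with $\sum_{u\in S}\ell(u,v)\leq 22N$. For each neighbour $u\in S$ of $v$, all edges of $\cC_u\setminus\{uv\}$ lie in $G[S\setminus\{v\}]$, so Lemma~\ref{lem:edge} applies. We concatenate the resulting encodings in increasing order of $u$, and pad with zeros.
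\end{proof}

It remains to put the pieces together.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every graph $G$ on $n$ vertices and every closed surface $\Sigma$ of Euler genus $g$,
\[\Tw(G,\Sigma)\leq 2^{Cn(n+g)}.\]
In particular, $\Tw(G)\leq 2^{Cn^2}$.
\end{theorem}
\begin{proof}
There are fewer than $n^4$ pairs of edges, so the claim is trivial for $g\geq n^3$. Assume $g<n^3$. Given a simple drawing, use Lemma~\ref{lem:frame} to choose a fitting frame of size at most $N=O(n+g)$. Order the vertices from last to first, each time applying Lemma~\ref{lem:vertex} to the set of vertices not yet chosen. The frame stays the same throughout.

The frame, this order and $n$ strings of $22N$ bits determine all itineraries. By the first part of Lemma~\ref{lem:itineraries}, they determine the weak isomorphism class. Since $\log N=O(\log n)$, we get
\[\Tw(G,\Sigma)\leq 2^{O(N\log N)}\cdot n!\cdot 2^{22Nn}=2^{O(n(n+g))}.\qedhere\]
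\end{proof}

There are $2^{\binom n2}$ graphs on $n$ vertices, so a bound of the same form holds for the drawings of all of them together. A plane drawing can be placed in a disk of any surface, so the lower bound in~\eqref{eq:known} gives the following.

\begin{corollary}\label{cor:dense}
Fix $c>0$. Every graph $G$ with $n$ vertices and at least $cn^2$ edges satisfies $\Tw(G)=2^{\Theta(n^2)}$ as $n\to\infty$. The same holds for $\Tw(G,\Sigma)$ if $\Sigma$ has Euler genus $O(n)$. In particular, $\Tw(K_{n,n})=2^{\Theta(n^2)}$.
\end{corollary}

\section{Construction of many drawings on surfaces of large genus}\label{sec:construction}

We now show that the condition on the genus in Corollary~\ref{cor:dense} cannot be relaxed. We borrow an idea which Fox, Pach and Suk~\cite{fps} used to construct $2^{\Omega(n^{4/3})}$ intersection graphs of $n$ pseudo-segments. One starts from points and lines with many incidences, lets each line pass above or below each of its points, and detects these choices with short segments. In our case, handles will join the short segments into a small number of edges.

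Let $2\leq r\leq a$ be integers, and let $\Phi$ be the set of rational numbers in $(0,1)$ with denominator at most $r$. Then $|\Phi|\leq r^2$ and $|\Phi|=\Omega(r^2)$. The graph consists of two disjoint copies of $K_{a,a}$. Draw the first copy with straight edges from $(0,i)$ to $(1,j)$, for $1\leq i,j\leq a$. For $t=p/q\in\Phi$, these edges meet the vertical line $x=t$ at the heights $((q-p)i+pj)/q$. There are at most $q(a-1)+1\leq ra-1$ such points on the line, which we call \emph{sites}.

Around each of these lines take a vertical strip. Make the strips so narrow that they are disjoint, contain no vertex, and contain no crossing away from their middle lines. Let $\varepsilon>0$ be less than a third of the distance between any two sites. For each edge $e$ and each $t\in\Phi$, choose freely to \emph{raise} or to \emph{lower} $e$ at $t$. That is, replace its part in the strip by two straight pieces which meet at distance $\varepsilon$ above or below its site.

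Two edges with different sites remain disjoint in the strip. Two edges with the same site are in opposite orders on the two boundary lines of the strip, and their difference in height is linear on each half, so they still cross exactly once. A small perturbation removes any triple crossings. From each site, draw a vertical \emph{probe} of length $2\varepsilon$ going upwards. It crosses exactly the edges raised at that site.

Draw the second copy of $K_{a,a}$ far away, and assign a different edge $f_t$ of this copy to each $t\in\Phi$. This is possible because $|\Phi|\leq a^2$. Replace a short uncrossed piece of $f_t$ by a detour which runs through all probes on the line $x=t$. The detour uses a new handle to reach the first probe, one to get from each probe to the next, and one to return. The handles are attached along small disks which avoid the rest of the drawing, so they create no crossings. We use at most $ra$ handles for each $t$, and thus at most $r^3a$ in total.

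The resulting drawing is simple, and $f_t$ crosses an edge $e$ of the first copy exactly when $e$ is raised at $t$. The $2^{a^2|\Phi|}$ choices therefore give distinct weak isomorphism classes. Each of these drawings avoids some disk, so it can be placed on every closed surface of Euler genus greater than $2r^3a$.

Given $n\geq 8$ and $6n\leq g\leq n^4$, take
\[a=\lfloor n/4\rfloor\qquad\text{and}\qquad r=\min\left\{a,\left\lfloor \left(g/(3a)\right)^{1/3}\right\rfloor\right\},\]
and add $n-4a$ isolated vertices. Then $r\geq 2$, $2r^3a<g$ and $r=\Theta((g/n)^{1/3})$. We have proved the following.

\begin{theorem}\label{thm:lower}
For every $n\geq 8$ there is a graph $G$ with $n$ vertices and $\Omega(n^2)$ edges such that $\Tw(G,\Sigma)\geq 2^{\Omega(n^{4/3}g^{2/3})}$ for every closed surface $\Sigma$ whose Euler genus $g$ satisfies $6n\leq g\leq n^4$.
\end{theorem}

For $g>n^4$, the choice $r=a$ gives $2^{\Omega(n^4)}$ classes. Together with Theorem~\ref{thm:upper}, this shows that the maximum of $\Tw(G,\Sigma)$ over graphs on $n$ vertices is $2^{O(n^2)}$ if and only if $g=O(n)$.

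\section{A possible route to sharper bounds}

Our encoding spends $O(N)$ bits on each vertex, however small its degree is, and it traces an edge only among edges adjacent to it. For sparse graphs, or when $g$ is much larger than $n$, this is probably wasteful, as non-adjacent edges which run side by side should also help to describe each other. A version of Lemma~\ref{lem:zone} for families of curves with few crossings might capture this.

If we keep the probes of Section~\ref{sec:construction} as separate edges, and leave out the handles and the second copy, we obtain $2^{\Omega(a^2r^2)}$ plane drawings of a graph with $O(r^3a)$ vertices and $O(a^2+r^3a)$ edges. We expect both forms of the construction to be optimal up to the constant in the exponent, although we do not prove this here.

\begin{conjecture}
Every graph $G$ with $n$ vertices and $m\geq n$ edges satisfies $\Tw(G)\leq 2^{O(m^{2/3}n^{2/3})}$.
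\end{conjecture}

\begin{conjecture}
If $\Sigma$ has Euler genus $g\geq n$, then every graph $G$ with $n$ vertices satisfies $\Tw(G,\Sigma)\leq 2^{O(n^{4/3}g^{2/3})}$.
\end{conjecture}

Theorem~\ref{thm:upper} confirms the first conjecture for $m=\Omega(n^2)$ and the second for $g=O(n)$.

\end{document}
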